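\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{\mathscr{C}}
\newcommand{\s}{\mathscr{S}}
\newcommand{\sS}{s\mathscr{S}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\id}{\mathrm{id}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thmrec}{Theorem \ref{thm:recognition}}
\newtheorem*{thminv}{Theorem \ref{thm:invariance}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

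\title{Left Fibrations of Simplicial Spaces, One Cell at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Rasekh's two main theorems on left fibrations over an arbitrary simplicial space: the \emph{recognition principle} for covariant equivalences, and the \emph{invariance} of the covariant model structure under complete Segal space equivalences.

The first follows from an extra degeneracy. For the second, whenever a cell is attached to the base, we attach the same cell to the total space, once for each lift of the attaching map.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Left Fibrations over an Arbitrary Base}
A space-valued functor on a higher category is conveniently encoded by a \emph{left fibration}. For Segal spaces this notion was studied by Kazhdan and Varshavsky \cite{KV} and by Boavida de Brito \cite{BdB}. Following a suggestion of Rezk, Rasekh \cite{Ras} allowed the base to be any simplicial space $X$, and organized the left fibrations over $X$ into the \emph{covariant model structure}.

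A general simplicial space has no composition, so it is not clear that this model structure has the intended meaning. Two theorems of \cite{Ras} show that it does. The \emph{recognition principle}, a tensor form of the Yoneda lemma, describes its weak equivalences. The \emph{invariance theorem} says that it depends only on the $(\infty,1)$-category generated by $X$. Our aim is to prove both directly from the definitions.

\subsection{Why Another Proof?}
The proofs of invariance that we know all begin by establishing another structural theorem.
\begin{itemize}
\item \emph{Straightening.} Rasekh first identifies left fibrations over the nerve of a category with diagrams of spaces, and uses this in the proofs of both theorems. For simplicial sets, Lurie \cite[Remark 2.1.4.11]{HTT} and Heuts and Moerdijk \cite[Proposition F]{HM} also deduce invariance from a comparison with diagrams.
\item \emph{Universal fibrations.} One can construct a universal left fibration and show that its base is a higher category, as in \cite{KV} and \cite[Section 5.2]{Cis}. A variant is to combine descent for $\infty$-categories of fibrations with a straightening theorem over $[n]$ that is natural in $[n]$.
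\item \emph{Formulas for the localization.} The shortest proof we know for simplicial spaces is due to Barkan and Steinebrunner \cite[Proposition 2.7]{BS}. They prove a necklace formula for the Segal space generated by a simplicial space, and deduce that this construction preserves right fibrations. Completion is then a separate step, on which see also \cite[Section 5]{BdB} and \cite[Appendix A]{HK}.
\end{itemize}
Our proof needs none of these. It also does not use Dwyer--Kan equivalences, Rezk's completion functor, the Yoneda lemma for Segal spaces, or any theory of quasi-categories. A single pushout deals with both the Segal condition and completeness. The inputs are the formalism of model categories and classical facts about spaces, of which the main one is the cube theorem for a homotopy pushout.

\subsection{Main Results}
The terms in the following statements are recalled in Section \ref{sec:basics}. For each vertex $x$ of a simplicial space $X$, let $R_x\to X$ be any contravariant fibrant replacement of $x\colon F(0)\to X$.

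\begin{thmrec}
If $Y\to\hat Y$ is a covariant fibrant replacement over $X$, then the natural maps
\[
R_x\times_X Y\longrightarrow R_x\times_X\hat Y\longleftarrow F(0)\times_X\hat Y
\]
are diagonal equivalences. A map $Y\to Z$ over $X$ is a covariant equivalence if and only if $R_x\times_XY\to R_x\times_XZ$ is a diagonal equivalence for all $x$.
\end{thmrec}

\begin{thminv}
Every CSS equivalence $f\colon X\to Y$ induces a Quillen equivalence
\[
f_!\colon(\sS_{/X})^{cov}\rightleftarrows(\sS_{/Y})^{cov}\colon f^*.
\]
\end{thminv}

Here is the idea behind the second theorem. We can turn $X$ into a complete Segal space by attaching cells $A\subset B$ in which \emph{every new simplex starts at an initial vertex of $A$}. Given a left fibration $L\to X$, let $M$ be the space of lifts of the attaching map $A\to X$ to $L$, and form
\[
L\amalg_{A\times M}(B\times M)\longrightarrow X\amalg_AB.
\]
Over an old simplex the homotopy fiber is unchanged, and over a new simplex it is $M$. But $M$ is also the fiber over any initial vertex of $A$. So the fiber over every simplex agrees with the fiber over its first vertex, and this is the defining property of a left fibration.

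\subsection{Outline}
Section \ref{sec:basics} contains the definitions. We prove the recognition principle in Section \ref{sec:recognition} and invariance in Section \ref{sec:invariance}. The latter ends with the two consequences of invariance highlighted in \cite{Ras}. Appendix \ref{sec:facts} states the general results that we quote.

\subsection{Background and Notation}
We assume the language of model categories \cite{Hov,Hir}, and our notation is close to that of \cite{Rez,Ras}. No result about left fibrations is taken from the literature. Ideas that we borrow are credited in remarks next to the proofs.

\section{Basics \& Conventions}\label{sec:basics}

\subsection{Simplicial Spaces}
A \emph{space} is a simplicial set, a \emph{point} of a space is a $0$-simplex, and an \emph{equivalence} of spaces is a weak homotopy equivalence. We write $\s$ for the category of spaces and $\sS$ for the category of simplicial spaces. Spaces are regarded as constant simplicial spaces.
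\begin{enumerate}
\item For a small category $\C$, the simplicial space $N\C$ has in degree $n$ the discrete set of functors $[n]\to\C$. We put $F(n)=N[n]$. We write $E$ for the nerve of the category with objects $0,1$ and exactly one morphism from any object to any object.
\item Mapping spaces are given by $\Map(X,Y)_l=\Hom(X\times\Delta[l],Y)$. For $U$ and $Y$ over $X$, the space $\Map_{/X}(U,Y)$ is the fiber of $\Map(U,Y)\to\Map(U,X)$ over the structure map.
\item An \emph{$n$-simplex} of $X$ is a point of $X_n$, or equivalently a map $\sigma\colon F(n)\to X$. A \emph{vertex} is a $0$-simplex, and $\sigma_0,\dots,\sigma_n$ are the vertices of $\sigma$. For $Y\to X$ we write
\[
Y(\sigma)=\Map_{/X}(F(n),Y)
\]
for the fiber of $Y_n\to X_n$ over $\sigma$.
\item The diagonal of $X$ is the space $\Diag(X)_n=X_{nn}$. A \emph{diagonal equivalence} is a map that $\Diag$ takes to an equivalence.
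\item The symbol $\square$ denotes the pushout product.
\end{enumerate}

The \emph{Reedy model structure} on $\sS$ is proper and simplicial \cite[Section 2]{Rez}. Its cofibrations are the inclusions and its weak equivalences are the levelwise equivalences. Its fibrations are in particular levelwise Kan fibrations, and its trivial cofibrations are generated by the maps
\begin{equation}\label{eq:reedy}
(\partial F(n)\to F(n))\,\square\,(\Lambda[l]_k\to\Delta[l]),\qquad n\ge0,\quad l\ge1,\quad 0\le k\le l.
\end{equation}

\subsection{Complete Segal Spaces}\label{subsec:css}
For $n\ge2$, let $V(n)\subset F(n)$ be the union of the edge $\{0,1\}$ and the face $\{1,\dots,n\}$. A Reedy fibrant $W$ is a \emph{complete Segal space} (CSS) if $\Map(i,W)$ is an equivalence for each of the inclusions
\begin{equation}\label{eq:generators}
i\colon V(n)\to F(n)\quad(n\ge2),\qquad\qquad i\colon\{0\}\to E.
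\end{equation}
The first family says that the maps $W_n\to W_1\times_{W_0}W_{n-1}$ are equivalences. By induction on $n$, this is the usual Segal condition.

The \emph{CSS model structure} \cite[Theorem 7.2]{Rez} is the left Bousfield localization of the Reedy model structure whose fibrant objects are the complete Segal spaces. It is simplicial, and the maps \eqref{eq:generators} are trivial cofibrations in it. Its weak equivalences are called \emph{CSS equivalences}.

\subsection{Left Fibrations and the Covariant Model Structure}\label{subsec:left}

\begin{definition}
A Reedy fibration $L\to X$ is a \emph{left fibration} if $L(\sigma)\to L(\sigma_0)$ is an equivalence for every $n$-simplex $\sigma$ of $X$. It is a \emph{right fibration} if instead $L(\sigma)\to L(\sigma_n)$ is always an equivalence.
\end{definition}

By Proposition \ref{fact:spaces}, the first condition says that $L_n$ is the homotopy pullback of $X_n\to X_0\leftarrow L_0$, which is the definition in \cite{Ras}. Both classes are closed under pullback.

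The \emph{covariant model structure} $(\sS_{/X})^{cov}$ is the left Bousfield localization of the Reedy model structure on $\sS_{/X}$ at all the maps
\begin{equation}\label{eq:cov}
F(0)\xrightarrow{\ 0\ }F(n)\longrightarrow X.
\end{equation}
Its cofibrations are the inclusions, and its fibrant objects are by definition the left fibrations. A map $g$ over $X$ is a \emph{covariant equivalence} if $\Map_{/X}(g,L)$ is an equivalence for every left fibration $L\to X$. The \emph{contravariant} model structure is defined in the same way with last vertices. Reversing the order in both simplicial directions exchanges the two and preserves diagonal equivalences. Hence each statement below has a dual.

For $f\colon X\to X'$, let $f_!$ denote composition with $f$, and let $f^*$ denote pullback. We have $\Map_{/X'}(f_!U,L')=\Map_{/X}(U,f^*L')$, so $f_!$ preserves covariant equivalences. It also preserves inclusions, and so $(f_!,f^*)$ is a Quillen adjunction.

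\begin{lemma}\label{lem:fibers}
Let $L$ and $L'$ be left fibrations over $X$.
\begin{enumerate}
\item For a map $L\to L'$ over $X$, the following are equivalent: it is a covariant equivalence; it is a Reedy equivalence; $L(x)\to L'(x)$ is an equivalence for all vertices $x$; $L(x)\to L'(x)$ is an equivalence for one vertex $x$ in each component of $X_0$.
\item For each vertex $x$, the map $L(x)\to F(0)\times_XL$ is a Reedy equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first two conditions agree by Theorem \ref{fact:localization}. The last three agree by Proposition \ref{fact:spaces}, because the fiber over a simplex is equivalent to the fiber over its first vertex.

(2) In degree $n$ the map is $L(x)\to L(\sigma)$, where $\sigma$ is the degenerate $n$-simplex at $x$. This is a section of the equivalence $L(\sigma)\to L(x)$.
\end{proof}

\section{From an Extra Degeneracy to the Recognition Principle}\label{sec:recognition}

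This section rests on one computation, which says that a colimit indexed by a category with a terminal object is the value at that object.

\begin{lemma}\label{lem:dec}
Let $c$ be an initial object of a small category $\C$, and let $R\to N\C$ be a right fibration. Then $\{c\}\times_{N\C}R\to R$ is a diagonal equivalence.
\end{lemma}

\begin{proof}
Let $D_k\subset R_{k+1}$ be the part lying over the chains that start at $c$. For $\theta\colon[j]\to[k]$, define $\theta^+\colon[j+1]\to[k+1]$ by $\theta^+(0)=0$ and $\theta^+(m+1)=\theta(m)+1$. The operators $(\theta^+)^*$ make $D$ a simplicial space. We have maps
\[
d\colon D\to R,\qquad e\colon D\to R(c),\qquad s\colon R(c)\to D,
\]
where $d$ deletes the first vertex, $e$ takes the first vertex, and $s$ forms degenerate simplices.

Since $c$ is initial, each chain $\sigma=(c_0\to\dots\to c_k)$ extends uniquely to a chain $c\sigma=(c\to c_0\to\dots\to c_k)$. In degree $k$, the map $d$ is therefore the coproduct of the maps $R(c\sigma)\to R(\sigma)$. These are equivalences, as both sides map by equivalences to $R(c_k)$. So $d$ is a Reedy equivalence.

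We have $es=\id$. For $\alpha\colon[k]\to[1]$, define $\bar\alpha\colon[k+1]\to[k+1]$ by $\bar\alpha(0)=0$ and $\bar\alpha(m+1)=\alpha(m)\cdot(m+1)$. Then $\bar\alpha\,\theta^+=\theta^+\,\overline{\alpha\theta}$. Hence $(\alpha,y)\mapsto\bar\alpha^*y$ defines a homotopy $F(1)\times D\to D$ from $se$ to the identity, and $s$ is a diagonal equivalence.

Thus $ds\colon R(c)\to R$ is a diagonal equivalence. It factors through the map $R(c)\to\{c\}\times_{N\C}R$, which is a Reedy equivalence by the dual of Lemma \ref{lem:fibers}(2). The claim follows.
\end{proof}

\begin{proposition}\label{prop:pairing}
If $R\to X$ is a right fibration, then $R\times_X-$ takes covariant equivalences over $X$ to diagonal equivalences. Dually, if $L\to X$ is a left fibration, then $-\times_XL$ takes contravariant equivalences over $X$ to diagonal equivalences.
\end{proposition}

\begin{proof}
The functor $\Diag(R\times_X-)\colon\sS_{/X}\to\s$ is a colimit-preserving functor of presheaf categories, so it is a left adjoint. It preserves inclusions. By right properness and Proposition \ref{fact:spaces}(3), it takes Reedy equivalences to equivalences. Lemma \ref{lem:dec}, applied to $R\times_XF(n)\to N[n]$, shows that it also takes the maps \eqref{eq:cov} to equivalences. By Theorem \ref{fact:localization} it is left Quillen for the covariant model structure. All objects are cofibrant, so it preserves all weak equivalences.
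\end{proof}

\begin{theorem}[Recognition principle]\label{thm:recognition}
Let $X$ be a simplicial space. For each vertex $x$ of $X$, let $F(0)\to R_x$ be a contravariant fibrant replacement of $x\colon F(0)\to X$.
\begin{enumerate}
\item If $Y\to\hat Y$ is a covariant fibrant replacement over $X$, then the natural maps
\[
R_x\times_X Y\longrightarrow R_x\times_X\hat Y\longleftarrow F(0)\times_X\hat Y
\]
are diagonal equivalences.
\item A map $g\colon Y\to Z$ over $X$ is a covariant equivalence if and only if $R_x\times_Xg$ is a diagonal equivalence for all $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from the two halves of Proposition \ref{prop:pairing}. For (2), let $\hat g\colon\hat Y\to\hat Z$ be a functorial fibrant replacement of $g$. By (1) and Lemma \ref{lem:fibers}(2), the map $R_x\times_Xg$ is a diagonal equivalence exactly when $\hat Y(x)\to\hat Z(x)$ is an equivalence. By Lemma \ref{lem:fibers}(1), this holds for all $x$ exactly when $\hat g$, and hence $g$, is a covariant equivalence.
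\end{proof}

\begin{remark}
The zig-zag, and the deduction of (2) from (1), are those of \cite{Ras}. The usual input is the stronger theorem that pullback along a right fibration preserves covariant equivalences; see \cite{Ras} and, for simplicial sets, \cite[Proposition 4.1.2.15]{HTT} and \cite[Section 4.4]{Cis}. Our saving is that diagonal equivalences suffice, and for these Lemma \ref{lem:dec} is enough. The object $D$ is a part of Illusie's d\'ecalage. Its contraction is classical, and appears for instance in \cite[Lemma 2.4]{HM}.
\end{remark}

\section{Attaching Cells and Invariance}\label{sec:invariance}

We prove the invariance theorem in three steps.
\begin{enumerate}
\item Reduce it to the problem of extending left fibrations: Lemma \ref{lem:criterion}.
\item Solve this problem for one cell of a suitable shape: Proposition \ref{prop:cell}.
\item Check that the cells of a CSS fibrant replacement have that shape: Lemma \ref{lem:rooted}.
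\end{enumerate}

\subsection{Initial Maps and Extensions}
An inclusion $U\to V$ is \emph{initial} if it is a covariant equivalence over $V$. By Subsection \ref{subsec:left}, it is then a covariant trivial cofibration over $X$ for every map $V\to X$. A vertex of $V$ is \emph{initial} if the corresponding map $F(0)\to V$ is.

\begin{lemma}\label{lem:initial}\leavevmode
\begin{enumerate}
\item Initial inclusions contain the Reedy trivial cofibrations and are closed under pushout and transfinite composition. If $i$ and $j$ are inclusions such that $i$ and $ji$ are initial, then $j$ is initial.
\item If $i\colon U\to V$ is initial and $K$ is a space, then $i\times K$ is initial.
\item An initial object $c$ of a category $\C$ is an initial vertex of $N\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) These are properties of trivial cofibrations, applied in the covariant model structure over the final target.

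(2) For a left fibration $L\to X$, consider the Kan fibration
\[
q\colon\Map(V,L)\to\Map(U,L)\times_{\Map(U,X)}\Map(V,X).
\]
Over each point of $\Map(V,X)$ it restricts to the trivial fibration $\Map_{/X}(i,L)$. Hence $q$ has contractible fibers and is trivial. Then so is $q^K$, which is the corresponding map for $i\times K$. Now take $X=V\times K$ and restrict $q^K$ to the fibers over the identity.

(3) Apply Theorem \ref{thm:recognition}(2) to $\{c\}\to N\C$. Its criterion holds by Lemma \ref{lem:dec}.
\end{proof}

\begin{definition}
An \emph{extension} of a left fibration $L\to X$ along $f\colon X\to X'$ is a commutative square
\[
\begin{tikzcd}
L\arrow[r]\arrow[d]&L'\arrow[d]\\
X\arrow[r,"f"]&X'
\end{tikzcd}
\]
such that $L'\to X'$ is a left fibration, $L\to L'$ is an initial inclusion, and $L(x)\to L'(fx)$ is an equivalence for every vertex $x$ of $X$. We say that $f$ has the \emph{extension property} if every left fibration over $X$ has an extension along $f$, and $\pi_0X_0\to\pi_0X'_0$ is surjective.
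\end{definition}

\begin{lemma}\label{lem:criterion}
If $f$ has the extension property, then $(f_!,f^*)$ is a Quillen equivalence.
\end{lemma}

\begin{proof}
We check the conditions of Proposition \ref{fact:quillen}(1). The functor $f^*$ reflects weak equivalences between left fibrations, by Lemma \ref{lem:fibers}(1) and the surjectivity on $\pi_0$. Given $Y$ over $X$, choose a fibrant replacement $Y\to L$ and an extension $L\to L'$. Then $f_!Y\to L'$ is a fibrant replacement, so the derived unit is the composite $Y\to L\to f^*L'$. Both maps are covariant equivalences, the second by Lemma \ref{lem:fibers}(1).
\end{proof}

\begin{lemma}\label{lem:closure}
Reedy equivalences have the extension property, and maps with the extension property are closed under transfinite composition.
\end{lemma}

\begin{proof}
Surjectivity on $\pi_0$ is clear in both cases.

Let $f\colon X\to X'$ be a Reedy equivalence. Factor $L\to X'$ as a Reedy trivial cofibration $L\to L'$ followed by a Reedy fibration. The resulting square is levelwise homotopy cartesian, so $L(\sigma)\to L'(f\sigma)$ is an equivalence for all $\sigma$. Moreover $L'\to X'$ is a left fibration, since the homotopy pullback condition is invariant under Reedy equivalences.

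For a transfinite composite $X^0\to X^1\to\cdots$, construct $L^\alpha\to X^\alpha$ by extending at successor ordinals and taking the colimit at limit ordinals. Such a colimit is a Reedy fibration, because the maps \eqref{eq:reedy} are inclusions of finite bisimplicial sets. The two conditions on fibers pass to the colimit, because fibers commute with filtered colimits and equivalences are closed under them. Finally, $L^0\to L^\alpha$ is initial by Lemma \ref{lem:initial}(1).
\end{proof}

\subsection{Extending a Left Fibration over a Cell}

\begin{definition}
An initial inclusion $A\subset B$ is \emph{rooted} if $A$ contains every vertex of $B$ and the following holds for all $n\ge0$. Whenever a point $\sigma$ of $B_n$ lies in a component that is not contained in $A_n$, its first vertex $\sigma_0$ is an initial vertex of $A$.
\end{definition}

\begin{proposition}\label{prop:cell}
Every pushout $X\to X'=X\amalg_AB$ of a rooted inclusion has the extension property.
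\end{proposition}

\begin{proof}
No vertices are added, so the condition on $\pi_0$ holds. Write $u\colon B\to X'$ for the canonical map, and let $L\to X$ be a left fibration. Consider the Kan complex
\[
M=\Map_{/X}(A,L).
\]
If $a$ is an initial vertex of $A$, then restriction to $a$ is an equivalence
\begin{equation}\label{eq:root}
M\xrightarrow{\ \simeq\ }L(ua).
\end{equation}
Use the evaluation map $A\times M\to L$ to form
\[
P=L\amalg_{A\times M}(B\times M),
\]
and factor $P\to X'$ as a Reedy trivial cofibration $P\to L'$ followed by a Reedy fibration. By Lemma \ref{lem:initial}, the inclusion $L\to L'$ is initial. It remains to compute the fibers of $L'$.

Fix $n$. Let $C\subset B_n$ be the union of the components not contained in $A_n$, and put $C'=C\cap A_n$. The other components of $B_n$ contribute nothing to the pushouts. Hence $P_n\to X'_n$ is the map between the pushouts of the rows of
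\[
\begin{tikzcd}
L_n\arrow[d]&C'\times M\arrow[l]\arrow[r,hook]\arrow[d]&C\times M\arrow[d]\\
X_n&C'\arrow[l]\arrow[r,hook]&C.
\end{tikzcd}
\]
The vertical maps are Kan fibrations, and the right square is a pullback. For a point $\sigma$ of $C'$, the left square induces a map of fibers $M\to L(u\sigma)$. Its composite with the equivalence $L(u\sigma)\to L(u\sigma_0)$ is the equivalence \eqref{eq:root} for $a=\sigma_0$, so it is itself an equivalence. Thus both squares are homotopy cartesian. The cube theorem (Theorem \ref{fact:cube}) now gives equivalences
\begin{align}
L(\tau)&\xrightarrow{\ \simeq\ }L'(\tau)&&\text{for every point $\tau$ of $X_n$,}\label{eq:old}\\
M&\xrightarrow{\ \simeq\ }L'(u\sigma)&&\text{for every point $\sigma$ of $C$.}\label{eq:new}
\end{align}

For $n=0$, \eqref{eq:old} is the required condition on fibers over vertices. To see that $L'\to X'$ is a left fibration, note that every $n$-simplex of $X'$ is of one of these two kinds, and consider the commutative squares
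\[
\begin{tikzcd}
L(\tau)\arrow[r,"\simeq"]\arrow[d,"\simeq"']&L'(\tau)\arrow[d]\\
L(\tau_0)\arrow[r,"\simeq"]&L'(\tau_0)
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
M\arrow[r,"\simeq"]\arrow[d,"\simeq"']&L'(u\sigma)\arrow[d]\\
L(u\sigma_0)\arrow[r,"\simeq"]&L'(u\sigma_0).
\end{tikzcd}
\]
The horizontal maps are equivalences by \eqref{eq:old} and \eqref{eq:new}. The left vertical maps are equivalences because $L$ is a left fibration and by \eqref{eq:root}, respectively. Hence the right vertical maps are equivalences.
\end{proof}

\begin{example}
Take $X=A=V(2)$ and $B=F(2)$, so that $L$ encodes maps $L(0)\to L(1)\to L(2)$. Then $M\simeq L(0)$. Over the new edge $0\to2$ the construction places the cylinder $F(1)\times M$, which encodes the composite $L(0)\to L(2)$.
\end{example}

\begin{remark}
Reducing invariance to generating cells is the strategy of \cite{Ras}, where the extension over a cell is obtained from the Grothendieck construction. Extension properties are also central to \cite[Section 5.2]{Cis}. Gluing products of simplices with fibers is familiar from Lurie's mapping simplex \cite[Section 3.2.2]{HTT}, and gluing fibrations along fiberwise equivalences is classical \cite{Pup,Mat}. The closest argument is \cite[Corollary 2.5]{BS}, which obtains the Segal half of invariance from the necklace formula. What we add is the observation that rootedness makes a single pushout sufficient, and that it covers the completeness cells too.
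\end{remark}

\subsection{The Invariance Theorem}
Let $J$ consist of the Reedy cells \eqref{eq:reedy} together with the following maps:
\begin{itemize}
\item \emph{Segal cells:} $(V(n)\to F(n))\,\square\,(\partial\Delta[l]\to\Delta[l])$ for $n\ge2$ and $l\ge0$;
\item \emph{completeness cells:} $(\{0\}\to E)\,\square\,(\partial\Delta[l]\to\Delta[l])$ for $l\ge1$.
\end{itemize}
All of these are CSS trivial cofibrations. If $W$ has the right lifting property with respect to $J$, then $W$ is a complete Segal space. Indeed, it is Reedy fibrant and $\Map(i,W)$ is a trivial fibration for each $i$ in \eqref{eq:generators}. The omitted completeness cell with $l=0$ imposes no condition, because $E$ retracts onto $\{0\}$.

\begin{lemma}\label{lem:rooted}
The Segal cells and the completeness cells are rooted.
\end{lemma}

\begin{proof}
Write $i\colon U\to N\C$ for the relevant map in \eqref{eq:generators}, so that the cell is
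\[
A=(U\times\Delta[l])\cup(N\C\times\partial\Delta[l])\ \subset\ B=N\C\times\Delta[l].
\]
We use Lemma \ref{lem:initial} throughout.

The vertex $0$ is initial in $U$. This is clear for $U=\{0\}$. For $U=V(n)$, its inclusion is $F(0)\to F(1)$ followed by a pushout of $F(0)\to F(n-1)$. As $0$ is also initial in $N\C$, the map $i$ is initial. Hence $U\times\Delta[l]\to B$ is initial, and so is $U\times\Delta[l]\to A$, which is a pushout of $i\times\partial\Delta[l]$. Therefore $A\to B$ is initial. Moreover, for each point $v$ of $\Delta[l]$ the vertex $(0,v)$ is initial in $A$, since its inclusion is the composite
\[
F(0)\to U\times\{v\}\to U\times\Delta[l]\to A.
\]

For a Segal cell, $U$ contains every vertex of $N\C$, so $A$ contains every vertex of $B$. The components of $B_k$ have the form $\{\sigma\}\times\Delta[l]$, and they lie in $A_k$ if $\sigma$ lies in $U$. Any other $\sigma$ is not contained in the face $\{1,\dots,n\}$, so it starts at $0$. The first vertices in question are thus of the form $(0,v)$.

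For a completeness cell we have $l\ge1$, so $E\times\{v\}\subset A$ for every point $v$ of $\Delta[l]$. In particular $A$ contains every vertex of $B$. The vertex $(0,v)$ is initial in both $E\times\{v\}$ and $A$, so $E\times\{v\}\to A$ is initial. Since $1$ is initial in $E$, the vertex $(1,v)$ is initial in $A$. Thus all vertices of $A$ are initial.
\end{proof}

\begin{theorem}[Invariance]\label{thm:invariance}
Let $f\colon X\to Y$ be a CSS equivalence of simplicial spaces. Then
\[
f_!\colon(\sS_{/X})^{cov}\rightleftarrows(\sS_{/Y})^{cov}\colon f^*
\]
is a Quillen equivalence.
\end{theorem}

\begin{proof}
Apply the small object argument for $J$, first to $Y\to F(0)$ and then to $X\to\hat Y$. This gives a commutative square
\begin{equation}\label{eq:square}
\begin{tikzcd}
X\arrow[r,"f"]\arrow[d]&Y\arrow[d]\\
\hat X\arrow[r,"\hat f"]&\hat Y
\end{tikzcd}
\end{equation}
in which $\hat X$ and $\hat Y$ are complete Segal spaces, and the vertical maps are transfinite composites of pushouts of maps in $J$. The vertical maps have the extension property, by Lemma \ref{lem:rooted}, Proposition \ref{prop:cell} and Lemma \ref{lem:closure}. The map $\hat f$ is a CSS equivalence between fibrant objects. It is therefore a Reedy equivalence, and has the extension property as well. By Lemma \ref{lem:criterion}, three sides of the square induce Quillen equivalences. Hence so does the fourth.
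\end{proof}

\subsection{Two Consequences}
We finish by recovering the localization and base change theorems of \cite{Ras}. The first is deduced as it is there. The second can be read off from our construction.

\begin{corollary}
Let $f\colon X\to Y$ be a CSS equivalence.
\begin{enumerate}
\item For every map $Y\to Z$, the map $f$ is a covariant equivalence over $Z$.
\item For every left or right fibration $L\to Y$, the map $f^*L\to L$ is a CSS equivalence.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The derived counit of $(f_!,f^*)$ at the fibrant object $\id_Y$ is $f$ itself. So $f$ is a covariant equivalence over $Y$, and hence over $Z$.

(2) By duality we may assume that $L$ is a left fibration. Construct extensions $L\to\hat L$ and $f^*L\to K$ along the vertical maps of \eqref{eq:square}, as above. Each is a transfinite composite of Reedy trivial cofibrations and pushouts of maps $A\times M\to B\times M$ with $A\to B$ in $J$. So each is a CSS equivalence.

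Since $f^*L\to K$ is initial, the map $f^*L\to\hat f^*\hat L$ extends to a map $K\to\hat f^*\hat L$ over $\hat X$. This is an equivalence on the fibers over vertices of $X$, so it is a Reedy equivalence by Lemma \ref{lem:fibers}(1). The map $\hat f^*\hat L\to\hat L$ is a Reedy equivalence by right properness. Thus $f^*L\to\hat L$ is a CSS equivalence, and therefore so is $f^*L\to L$.
\end{proof}

\appendix

\section{Quoted Facts about Spaces and Model Categories}\label{sec:facts}

We begin with standard properties of spaces, for which we refer to \cite{GJ}.

\begin{proposition}\label{fact:spaces}\leavevmode
\begin{enumerate}
\item A commutative square whose vertical maps are Kan fibrations is homotopy cartesian if and only if it induces equivalences on the fibers over all points. It suffices to check one point in each component. In particular, a map of Kan fibrations over a fixed base is an equivalence if and only if it is so on fibers, and a Kan fibration is trivial if and only if its fibers are contractible.
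\item Equivalences of spaces are closed under filtered colimits.
\item A levelwise equivalence of simplicial spaces is a diagonal equivalence.
\end{enumerate}
\end{proposition}

\begin{theorem}[Cube theorem {\cite{Pup,Mat}}]\label{fact:cube}
Suppose that both squares in the diagram of spaces
\[
\begin{tikzcd}
P_1\arrow[d]&P_0\arrow[l]\arrow[r,hook]\arrow[d]&P_2\arrow[d]\\
Q_1&Q_0\arrow[l]\arrow[r,hook]&Q_2
\end{tikzcd}
\]
are homotopy cartesian, and that the two right-hand horizontal maps are inclusions. Let $P$ and $Q$ be the pushouts of the rows. Then $P_k\to Q_k\times^h_QP$ is an equivalence for $k=1,2$.
\end{theorem}

The remaining facts are formal.

\begin{theorem}[{\cite[Theorems 4.1.1 and 3.2.13, Proposition 3.3.18]{Hir}}]\label{fact:localization}
For a set $S$ of inclusions in $\sS_{/X}$, the left Bousfield localization of the Reedy model structure at $S$ exists and is simplicial. It has the following properties.
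\begin{enumerate}
\item The cofibrations are the inclusions. The fibrant objects are the Reedy fibrations $W\to X$ such that $\Map_{/X}(i,W)$ is an equivalence for all $i\in S$.
\item A map $g$ is a weak equivalence if and only if $\Map_{/X}(g,W)$ is an equivalence for all fibrant $W$. Reedy equivalences are weak equivalences, and the converse holds between fibrant objects.
\item A left Quillen functor out of the Reedy model structure that takes $S$ to weak equivalences remains left Quillen on the localization.
\end{enumerate}
\end{theorem}

\begin{proposition}[{\cite[Corollaries 1.3.15 and 1.3.16, Theorem 2.1.14]{Hov}}]\label{fact:quillen}\leavevmode
\begin{enumerate}
\item A Quillen adjunction is a Quillen equivalence if and only if the right adjoint reflects weak equivalences between fibrant objects and the derived unit is a weak equivalence at every cofibrant object.
\item Quillen equivalences satisfy two out of three.
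\item For any set $J$ of maps in $\sS$, every map factors as a transfinite composite of pushouts of maps in $J$, followed by a map with the right lifting property with respect to $J$.
\end{enumerate}
\end{proposition}

\end{document}
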